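\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Families without rainbow even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong and Xu showed that any $\lfloor 6(n-1)/5\rfloor+1$ even cycles on $n$ vertices have a rainbow even cycle. We prove a structure theorem for families with no rainbow even cycle, and use it to strengthen their result. If all the cycles have length at least $g$, then $6/5$ can be replaced by $(2g-2)/(2g-3)$; this is sharp for every even $g\ge4$ and every $n\ge 2g-3$. If the cycles are distinct, then $n$ of them suffice; this is sharp for every $n\ge10$. We also determine the families that attain the ratio $(2g-2)/(2g-3)$, and prove a stability result for them.
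\end{abstract}

\section{Introduction}

Given many sets with a common property, can one assemble another set with that property while taking at most one element from each? B\'ar\'any's colorful Carath\'eodory theorem \cite{barany} answers such a question for convex hulls, and theorems of Drisko \cite{drisko} and of Aharoni and Berger \cite{AB} do so for bipartite matchings. This paper concerns even cycles.

All graphs are simple and are identified with their edge sets. In a family $\cD=(D_1,\dots,D_m)$ of graphs, repetitions are allowed, and the indices are called \emph{colors}. A \emph{rainbow} graph is a graph whose edges have been given distinct colors, an edge of color $k$ being required to lie in $D_k$. The unused colors are \emph{missing}. A family of even cycles is \emph{free} if it has no rainbow even cycle.

Aharoni, Briggs, Holzman and Jiang \cite{ABHJ} proved that $2\lceil n/2\rceil-1$ odd cycles on $n$ vertices have a rainbow odd cycle. For the largest free family they obtained a lower bound of about $6n/5$ and an upper bound of about $3n/2$. Dong and Xu closed this gap.

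\begin{theorem}[\cite{DX}]\label{thm:DX}
A free family on $n$ vertices has at most $\lfloor 6(n-1)/5\rfloor$ members.
\end{theorem}

This bound is attained for every $n\ge4$, by examples that use short cycles and repeat them. We show that both features are needed for the ratio $6/5$. Our first result gives the sharp dependence on length, and its case $g=4$ is Theorem~\ref{thm:DX}.

\begin{theorem}\label{thm:long}
Let $g\ge4$ be even. Any
\[
\left\lfloor\frac{(2g-2)(n-1)}{2g-3}\right\rfloor+1
\]
even cycles of length at least $g$ on $n$ vertices have a rainbow even cycle. This is sharp for every $n\ge2g-3$, and also for every even $n\ge g$.
\end{theorem}

A cycle $C$ can occur at most $|C|-1$ times in a free family. Call $C$ \emph{saturated} in a family if it occurs exactly $|C|-1$ times. Without saturated cycles, the ratio drops to $1$.

\begin{theorem}\label{thm:distinct}
Any $n$ even cycles on $n$ vertices, none of which is saturated, have a rainbow even cycle. In particular, this holds if no cycle occurs more than twice. For every $n\ge10$ the number $n$ is sharp, even for distinct cycles.
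\end{theorem}

Both theorems come from a structural statement. For a set $K$ of colors, put $V(K)=\bigcup_{k\in K}V(D_k)$. An inclusion-minimal nonempty set $K$ with $|K|\ge|V(K)|$ is called \emph{critical}. The \emph{sides} of a connected bipartite graph are its two vertex classes.

\begin{theorem}\label{thm:structure}
In a free family, the following hold.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item The critical sets are pairwise disjoint.
\item Each critical set either contains all the copies of two different saturated cycles, or consists of the copies of one saturated cycle $A$ together with a single cycle whose vertices lie in one side of $A$.
\end{enumerate}
\end{theorem}

We now verify the sharpness assertions, extending constructions from \cite{ABHJ,DX}. Call $m-(n-1)$ the \emph{excess} of a family of $m$ cycles on $n$ vertices. Gluing two free families at one vertex gives a free family, and their excesses add. For Theorem~\ref{thm:long} we need excess $q=\lfloor (n-1)/(2g-3)\rfloor$. We use four constructions.
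\begin{enumerate}[label=(E\arabic*)]
\item For even $N\ge g$, a saturated $N$-cycle is a free family of excess $0$.
\item For $N=2g-3$, take $g$-cycles $A,B$ sharing exactly three vertices $x,y,z$, where $A$ contains the path $zxy$ and $B$ contains the path $xyz$. Use each $g-2$ times. The only even cycles in $A\cup B$ are $A$ and $B$, and each has $g-1$ edges outside the other. So the family is free, with excess $0$.
\item For even $N\ge2g-2$, take saturated cycles of lengths $g$ and $N+2-g$ sharing exactly two vertices, whose distance is even on one cycle and odd on the other. All further cycles in the union are odd. So the family is free, with excess $1$.
\item For odd $N\ge2g-1$, glue saturated cycles of lengths $g$ and $N+1-g$ at one vertex. One side of their union has $(N+1)/2\ge g$ vertices; add a single $g$-cycle inside it. A rainbow cycle must use exactly one edge of the added cycle, and hence is odd. The excess is $1$.
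\end{enumerate}
Each construction has $N$ vertices. The claimed cases with $q=0$ are covered by (E1) and (E2). Call the family in (E3) with $N=2g-2$ a \emph{$g$-twin}. If $q\ge1$, glue together $q-1$ such twins and one family from (E3) or (E4) with $N=n-(q-1)(2g-3)\ge 2g-2$.

For Theorem~\ref{thm:distinct}, start with the three $4$-cycles of $K_4$, a free family of excess $0$. Another copy of this family can be glued on at a vertex. It can also be placed on four new vertices and joined to the old family by one $4$-cycle alternating between old and new vertices, whose edges then lie on no rainbow cycle. These operations add three or four vertices and keep the excess $0$, so they reach every $n\ge10$.

Twins turn out to account for all the extremal families, and for most of any nearly extremal one.

\begin{corollary}\label{cor:extremal}
Let $g\ge4$ be even, and let $\cD$ be a nonempty free family of $\frac{(2g-2)(n-1)}{2g-3}-\delta$ cycles of length at least $g$ on $n$ vertices. Then all but at most $(2g-1)(2g-3)\delta$ members of $\cD$ can be partitioned into $g$-twins. If $\delta=0$, then $\cD$ is obtained from $g$-twins by successively gluing at single vertices.
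\end{corollary}

\paragraph{Proof strategy.}
Dong and Xu analyze an optimally chosen spanning subgraph. We work instead with sets of colors, and do not use Theorem~\ref{thm:DX}. By Rado's theorem, the excess of a family is at most its number of critical sets. An exchange argument shows that overlapping critical sets would produce three missing colors across one cut of a rainbow forest. This is impossible in a free family, which gives Theorem~\ref{thm:structure}(a). Running the same argument after deleting a vertex produces a repeated cycle, and a third application leads to a saturated one.

The use of Rado's theorem for cycles, including its application after deleting a vertex, comes from \cite{ABHJ}. The exchange digraph is a standard tool going back to Edmonds \cite{edmonds}, and a version of it appears in \cite{ABHJ}. As in \cite{DX}, we find even cycles inside theta graphs. Section~\ref{sec:critical} develops these tools, and Section~\ref{sec:proof} completes the proofs.

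\section{Critical sets}\label{sec:critical}

The first two lemmas apply to any family of connected graphs, each having at least one edge; critical sets are defined as before. Forests may have isolated vertices. A rainbow forest is \emph{full for $K$} if its set of colors is exactly $K$.

Rado's theorem \cite{rado} says that subsets $E_1,\dots,E_m$ of a matroid have an independent system of distinct representatives if and only if, for every $k$, the union of any $k$ of them has rank at least $k$.

\begin{lemma}\label{lem:rado}
In a family of connected graphs, a set of colors with no critical subset has a full rainbow forest.
\end{lemma}

\begin{proof}
Split any subset $K$ into sets $K_1,\dots,K_c$ according to the components of the union of its graphs. This union has rank $\sum_a(|V(K_a)|-1)\ge\sum_a|K_a|=|K|$ in the graphic matroid. Apply Rado's theorem.
\end{proof}

Let $T$ be a tree, let $t\in T$, and let $H$ be a graph on vertices of $T$. Write $\partial_tH$ for the set of edges of $H$ joining the two components of $T-t$. We say that these edges \emph{cross} $t$, and that $H$ crosses $t$ if $\partial_tH\ne\varnothing$.

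\begin{lemma}\label{lem:exchange}
Suppose that a family of $|W|+1$ connected graphs $E_k$ on a vertex set $W$ has a rainbow spanning tree, and has no two disjoint critical sets. Then there is a rainbow forest on $W$ with exactly two components, such that each of its three missing colors has an edge joining them.
\end{lemma}

\begin{proof}
Let $T$ be a rainbow spanning tree, let $i,j$ be its missing colors, and let $t_l$ be its edge of color $l$. Draw an arc $k\to l$ whenever $E_k$ crosses $t_l$. No arc enters $i$ or $j$.

Let $K$ be the set of colors reachable from $i$, including $i$. The edges crossed by $E_k$ form the smallest subtree of $T$ containing $V(E_k)$, and this subtree contains $t_k$ when $k$ is present. Hence the edges $t_l$ with $l\in K-i$ form a tree containing $V(K)$. Thus $|V(K)|\le|K|$, and $K$ contains a critical set. The same holds for $j$, so some color is reachable from both $i$ and $j$.

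Choose $T$ and directed paths
\[
i=k_0\to k_1\to\dots\to k_p,\qquad j=k'_0\to k'_1\to\dots\to k'_q=k_p
\]
with $p+q$ as small as possible. Here $p,q\ge1$. Suppose that $p\ge2$. Replace $t_{k_1}$ by an edge $e\in E_i$ crossing it, colored $i$. The resulting tree $T'$ misses $k_1$ and $j$. Let $l\in\{k_2,\dots,k_p,k'_1,\dots,k'_q\}$. By minimality, $l\ne k_1$ and there is no arc $i\to l$. So $e$ does not cross $t_l$, and $T-t_l$ and $T'-t_l$ induce the same partition of $W$. The paths from $k_1$ and $j$ therefore persist for $T'$, contradicting minimality. Hence $p=1$, and likewise $q=1$. The forest $T-t_{k_1}$ is as required.
\end{proof}

We return to a free family of even cycles. A \emph{chord} of a tree $T$ is a pair $e\notin T$ of its vertices, and $C_e$ denotes the cycle in $T+e$. The chord crosses $t$ exactly when $t\in C_e$.

\begin{observation}\label{obs:chords}
Let $T$ be a rainbow tree in a free family.
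\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If a chord $e$ lies in $D_i$ for a missing color $i$, then $C_e$ is odd. Equivalently, the ends of $e$ lie in the same side of $T$.
\item If $e\ne f$ are chords such that $C_e,C_f$ are odd and share an edge, then $C_e\sd C_f$ is an even cycle. Consequently, if $i\ne j$ are missing colors and chords $e\in D_i$, $f\in D_j$ cross the same edge, then $e=f$.
\item If $D$ is a cycle on vertices of $T$, then $|\partial_tD|$ is even for each $t\in T$. Thus $\partial_tD$ is determined by the chords in it, and contains a chord unless it is empty.
\end{enumerate}
\end{observation}

\begin{proof}
In (i), $C_e$ is rainbow. In (ii), the two cycles intersect in a path, so their union is a theta graph whose third cycle is even. In (iii), a cycle meets every cut in an even number of edges, and $t$ is the only edge of $T$ crossing $t$.
\end{proof}

\begin{lemma}\label{lem:two}
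Let $T$ be a rainbow tree in a free family, and let $i\ne j$ be missing colors with $V(D_i)\cup V(D_j)\subseteq V(T)$. Then no edge of $T$ is crossed by both $D_i$ and $D_j$.

Consequently, if three missing colors each have an edge joining two given components of a rainbow forest, then at most one of their three cycles has all its vertices in these components.
\end{lemma}

\begin{proof}
Suppose both cycles cross $t$. Observation~\ref{obs:chords}(ii),(iii) gives $\partial_tD_i=\partial_tD_j=\{t,e\}$ for a chord $e$. Now every tree edge of $C_e$ is crossed by both cycles, so by the same argument it lies in $D_i$. Hence $C_e=D_i$, although $C_e$ is odd.

For the second assertion, suppose two of the cycles lie within the two components. Join the components by an edge of the third color and apply the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}\textup{(a)}]
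Suppose not, and choose intersecting critical sets $I\ne I'$ with $K=I\cup I'$ minimal. Since $I\cap I'$ is a nonempty proper subset of $I$,
\[
|V(K)|\le|V(I)|+|V(I')|-|V(I\cap I')|\le|I|+|I'|-|I\cap I'|-1=|K|-1.
\]
Every critical subset of $K$ meets $I$, as otherwise it would be a proper subset of $I'$. By the choice of $K$, every such set other than $I$ contains $K\setminus I$. So no two critical subsets of $K$ are disjoint.

Moreover, for $i\in I$ and $j\in K\setminus I$, the set $K-i-j$ has no critical subset. Lemma~\ref{lem:rado} gives a rainbow forest on $V(K)$ with $|K|-2$ edges. It must be a spanning tree, and $|V(K)|=|K|-1$. Lemma~\ref{lem:exchange} now applies to $K$, and its conclusion contradicts Lemma~\ref{lem:two}.
\end{proof}

To study a single critical set $I$, we discard all other colors and call the result a \emph{free critical family}. Write $V=V(I)$. Every nonempty $K\subsetneq I$ satisfies $|V(K)|\ge|K|+1$; call $K$ \emph{tight} if equality holds. We say that $K$ \emph{covers} the vertices of $V(K)$. Note that the copies of a saturated cycle form a tight set.

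\begin{observation}\label{obs:tight}
In a free critical family, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Every proper subset of $I$ has a full rainbow forest. For a tight set $K$, any such forest is a spanning tree of $V(K)$. Also $|V|=|I|$, and each color is missing from some rainbow spanning tree of $V$.
\item If no tight subset of $K\subsetneq I$ covers a vertex $v$, then $K$ has a full rainbow forest on $V-v$.
\item If tight sets $K,K'$ intersect and $K\cup K'\ne I$, then $K\cup K'$ and $K\cap K'$ are tight, and $V(K\cap K')=V(K)\cap V(K')$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:rado} and $|I|\le|V(I-i)|\le|V|\le|I|$. For (ii), apply that lemma to the connected graphs $D_k-v$. For (iii), equality must hold throughout
\begin{align*}
|K|+|K'|+2&=|V(K\cup K')|+|V(K)\cap V(K')|\\
&\ge|V(K\cup K')|+|V(K\cap K')|\ge|K|+|K'|+2.\qedhere
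\end{align*}
\end{proof}

The next lemma turns one shared edge into a repeated cycle.

\begin{lemma}\label{lem:equal}
In a free critical family, let $T$ be a rainbow spanning tree with missing color $i$. If its edge $t$ of color $k$ belongs to $D_i$, then $D_i=D_k$ and $|\partial_tD_i|=2$.
\end{lemma}

\begin{proof}
Recoloring $t$ with $i$ interchanges the roles of $i$ and $k$. In particular, $C_e$ is odd for every chord $e\in D_i\cup D_k$. If distinct chords $e\in D_i$ and $e'\in D_k$ crossed $t$, then the even cycle $C_e\sd C_{e'}$ would avoid $t$ and so be rainbow. Hence, for some chord $e$,
\begin{equation}\label{eq:pair}
\partial_tD_i=\partial_tD_k=\{t,e\}.
\end{equation}
This conclusion is valid for every tree and pair of colors satisfying the hypotheses of the lemma.

Let $S$ be the set of edges of $T$ crossed by both cycles. We claim that $\partial_sD_i=\partial_sD_k$ for each $s\in S-t$. If chords $f\in D_i$ and $f'\in D_k$ cross $s$ and both differ from $e$, then $t\notin C_f\cup C_{f'}$, so freeness forces $f=f'$. Thus the claim can fail only if exactly one of the two cycles has a chord $f\ne e$ crossing $s$. By symmetry let it be $D_i$, so that $\partial_sD_k=\{s,e\}$.

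Let $l$ be the color of $s$. Recolor $t$ with $i$ and $s$ with $k$. Now $l$ is missing and $s\in D_l$, so \eqref{eq:pair}, applied to $l$ and $k$ at $s$, gives $e\in D_l$. Return to the original coloring. The even cycle $C_e\sd C_f$ avoids $s$, and it becomes rainbow when $e$ is colored $l$ and $f$ is colored $i$. This contradiction proves the claim.

Put $H=\bigcup_{s\in S}\partial_sD_i$. Then $t\in H\subseteq D_i\cap D_k$. For $s\in S$ we have $\partial_sH=\partial_sD_i$, while for $s\in T\setminus S$ we have $\partial_sH=\varnothing$. So $H$ meets each fundamental cut of $T$ evenly. These cuts generate all cuts under symmetric difference, so every degree in $H$ is even. A nonempty subgraph of a cycle with all degrees even is the whole cycle, and therefore $D_i=H=D_k$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Repeated cycles}

Throughout this subsection, $I$ is a free critical family with vertex set $V$.

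\begin{proposition}\label{prop:repeat}
If a vertex $v\in V$ is not covered by each of two disjoint tight sets, then $v$ lies on a cycle that occurs at least twice.
\end{proposition}

\begin{proof}
Fix $h\in I$. The tight subsets of $I-h$ covering $v$ include $I-h$ itself. They pairwise intersect, so by Observation~\ref{obs:tight}(iii) they are closed under intersection and have a common color $h'$. By Observation~\ref{obs:tight}(ii), $I-h-h'$ has a full rainbow forest on $V-v$, necessarily a spanning tree.

Every critical set of the family $(D_k-v)_{k\in I}$ is a tight set of $I$ covering $v$. Hence Lemma~\ref{lem:exchange} applies to this family, and gives a forest on $V-v$ with two components and three missing colors joining them. By Lemma~\ref{lem:two}, two of these colors, say $i$ and $j$, have cycles through $v$. Join the components by an edge $t$ of the third color. This gives a rainbow tree $T$ on $V-v$ in which both paths $D_i-v$ and $D_j-v$ cross $t$.

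If $D_i$ contains an edge of $T$, attach $v$ by an edge of color $j$. Lemma~\ref{lem:equal} then shows that $D_i$ is repeated, and we are done. The same applies to $D_j$. So suppose both paths consist of chords. By Observation~\ref{obs:chords}(i), each lies in one side of $T$. By Observation~\ref{obs:chords}(ii), they share a chord crossing $t$, so they lie in the same side. Choose edges $vx\in D_i$ and $vy\in D_j$ with $x\ne y$. Together with the $x$--$y$ path of $T$, they form a rainbow even cycle, a contradiction.
\end{proof}

Next we examine a cycle $B$ that is repeated but not saturated. Let it occur $b$ times, where $2\le b\le|B|-2$, and put $L=\{k\in I:D_k\ne B\}$. A full rainbow forest for $L$, taken on the vertex set $V$, has $b$ components. Call it \emph{anchored} if each component meets $V(B)$. Such a forest exists: take a rainbow spanning tree missing one copy of $B$, and delete the $b-1$ edges colored by the other copies.

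For an anchored forest $F$, let $M(F)$ be the set of edges of $B$ whose ends lie in one component of $F$. For $f\in M(F)$, let $P_f$ be the path of $F$ joining those ends.

\begin{proposition}\label{prop:anchored}
Let $F$ be anchored. Then $|M(F)|=|B|-b\ge3$. The paths $P_f$ have length at least two, are edge-disjoint, and are internally vertex-disjoint from each other and from $B$. Each component of $F$ meets $V(B)$ in exactly one component of the graph $(V(B),M(F))$.
\end{proposition}

\begin{proof}
Add $b-1$ edges of $B$ to $F$ to obtain a rainbow spanning tree $T$ missing one copy of $B$. By Lemma~\ref{lem:equal}, $F\cap B=\varnothing$, and each added edge is crossed by exactly one chord in $B$. Thus $B$ contains $|B|-b+1\ge3$ chords. The even cycle $B$ is the symmetric difference of their odd cycles $C_e$, so the number of chords is even, and hence at least four.

For a chord $e\in B$, let $\omega(e)$ count the added edges on $C_e$. Then $\sum_e\omega(e)=b-1>0$. Suppose $e\ne f$ and $C_e,C_f$ share an edge. The even cycle $C_e\sd C_f$ consists of $\omega(e)+\omega(f)+2$ edges of $B$ and some edges of $F$. It is not rainbow, so it has more than $b$ edges of $B$. Therefore
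\begin{equation}\label{eq:weight}
\omega(e)+\omega(f)=b-1.
\end{equation}
Every $C_e$ contains an edge outside $B$. This edge cancels in the symmetric difference, so it lies on another $C_f$. Hence each chord $e\in B$ satisfies \eqref{eq:weight} with some $f\ne e$. If two chords had positive weight, a third chord could not do so. So exactly one chord $e_0$ has positive weight.

The other $|B|-b\ge3$ chords form $M(F)$, and by \eqref{eq:weight} their paths $P_f=C_f-f$ are edge-disjoint. Taking symmetric differences gives
\[
C_{e_0}=(B\setminus M(F))\cup\bigcup_{f\in M(F)}P_f.
\]
Thus the closed walk obtained from $B$ by replacing each $f\in M(F)$ with $P_f$ uses each edge of the cycle $C_{e_0}$ once, and repeats no vertex. This proves the disjointness assertions. Finally, $(V(B),M(F))$ has $b$ components, each contained in a component of $F$. Since all $b$ components of $F$ meet $V(B)$, the correspondence is a bijection.
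\end{proof}

\begin{proposition}\label{prop:disjoint}
The set $L$ contains two disjoint tight sets.
\end{proposition}

\begin{proof}
We first show that every $v\in V\setminus V(B)$ is covered by a tight subset of $L$. Otherwise Observation~\ref{obs:tight}(ii) gives a full forest for $L$ on $V-v$, with $b-1$ components. After adding at most $b-2$ edges of $B$, one component is a rainbow tree containing $V(B)$ and missing two copies of $B$. This contradicts Lemma~\ref{lem:two}.

Suppose now that every two tight subsets of $L$ intersect. Their union $L^*$ is nonempty, since the paths $P_f$ have vertices outside $B$, and is tight by Observation~\ref{obs:tight}(iii). Put $W=V(L^*)$. Then $W\supseteq V\setminus V(B)$, and every full forest for $L$ contains a spanning tree of $W$.

Let $F$ be any anchored forest. All the paths $P_f$ meet $W$, so they lie in one component of $F$. By Proposition~\ref{prop:anchored}, $M(F)$ is a path $x_0x_1\dots x_r$ with $r=|B|-b\ge3$, and $W\cap V(B)\subseteq\{x_0,\dots,x_r\}$. The paths $P_f$ concatenate to a path of $F$, which meets the subtree on $W$ in a subpath. This subpath contains the inner vertices of the first and last $P_f$, so
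\begin{equation}\label{eq:inner}
x_1,\dots,x_{r-1}\in W.
\end{equation}

We claim that two edges $f_1,f_2\in M(F)$ have all their ends in $W$. If not, then $r=3$ and $W\cap V(B)=\{x_1,x_2\}$. As $x_0\notin W$, Observation~\ref{obs:tight}(ii) gives a full forest $F'$ for $L$ in which $x_0$ is isolated. It is anchored, because its subtree on $W$ meets $B$ and contains every vertex outside $B$. By \eqref{eq:inner} for $F'$, the three-edge path $M(F')\subseteq B$ has inner vertices $x_1,x_2$. So it is again $x_0x_1x_2x_3$, which is impossible with $x_0$ isolated. This proves the claim.

Consider the $|W|+1$ graphs on $W$ consisting of the cycles $D_k$ with $k\in L^*$ and the single edges $f_1,f_2$. Give these two edges the colors of two different copies of $B$. This family has a rainbow spanning tree. If it had two disjoint critical sets, then each would contain exactly one of $f_1,f_2$, and removing that edge would leave a tight subset of $L^*$. These tight sets would be disjoint, contrary to our assumption.

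Lemma~\ref{lem:exchange} therefore gives a forest on $W$ with two components and three missing colors joining them. By Lemma~\ref{lem:two}, at most one of these colors is in $L^*$. So they are the colors of $f_1,f_2$ and some $l\in L^*$. Join the components by an edge $t\in D_l$ to obtain a full tree for $L^*$, and substitute it for the $L^*$-colored part of $F$. The result is an anchored forest in which both $P_{f_1}$ and $P_{f_2}$ contain $t$. This contradicts Proposition~\ref{prop:anchored}.
\end{proof}

\subsection{Finishing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:structure}\textup{(b)}]
We work in the free critical family $I$. A cycle saturated in $I$ has no further copy in the original free family, so nothing is lost by this restriction.

Suppose first that $I$ has no two disjoint tight sets. By Propositions~\ref{prop:repeat} and~\ref{prop:disjoint}, every vertex lies on a saturated cycle. Different saturated cycles give disjoint tight sets, so there is just one, say $A$, and $V=V(A)$. As $|I|=|A|$, there is exactly one other color $k$. The cycle $D_k$ has no edge in $A$, since otherwise $A$ would be rainbow. Applying Observation~\ref{obs:chords}(i) to a rainbow Hamiltonian path of $A$ shows that $D_k$ lies in one side of $A$. This is the second alternative.

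Suppose now that $I$ has two disjoint tight sets, and choose both inclusion-minimal. Let $J$ be either one. It suffices to show that $J$ consists of the copies of a saturated cycle. A tight set has at least three colors, so $|I\setminus J|\ge3$.

Take a rainbow spanning tree missing a color of $J$. Its $J$-colored edges number $|V(J)|-2$, and so do not connect $V(J)$. Hence the tree contains a path $P$ with colors outside $J$, with distinct ends $u,w\in V(J)$, and with no inner vertex in $V(J)$.

We check that $P$ shares no edge with any $D_h$, $h\in J$. Otherwise $P$ is a single edge $uw\in D_h$, colored by some $k\notin J$. By the minimality of $J$ and Observation~\ref{obs:tight}(ii), $J-h$ has a full forest avoiding $u$, which is a spanning tree of $V(J)-u$. Adding $uw$ in color $h$ gives a full tree for $J$. Substitute this for the $J$-colored part of a rainbow spanning tree of $V$ missing $k$. Lemma~\ref{lem:equal} gives $D_k=D_h$. Then $|V(J+k)|=|J+k|$, so $I=J+k$, a contradiction.

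Thus every rainbow $u$--$w$ path with colors in $J$ forms a rainbow cycle with $P$, and so its length has parity opposite to $|P|$. Choose $\ell\in\{2,3\}$ with $\ell\equiv|P|\pmod2$. Form a cycle $A$ from two $u$--$w$ paths of length $\ell$ with new inner vertices, and let $Q$ be a set of $2\ell-1$ new colors, each carrying $A$. The family $I'=J\cup Q$ is free. Indeed, a rainbow cycle using an edge of $A$ cannot be $A$ itself. It therefore consists of one of the two new paths and a $J$-colored $u$--$w$ path, and is odd.

Every nonempty proper subset $K$ of $J$, or of $Q$, satisfies $|V(K)|\ge|K|+2$. Since $|V(J)\cap V(Q)|=2$, every nonempty $K\subsetneq I'$ satisfies $|V(K)|\ge|K|+1$, with strict inequality unless $K$ contains $J$ or $Q$. Also $|V(I')|=|I'|$. So $I'$ is a free critical family whose only pair of disjoint tight sets is $\{J,Q\}$.

Apply Proposition~\ref{prop:repeat} to $I'$ and a vertex of $V(J)\setminus\{u,w\}$. It gives a repeated cycle $B$ whose copies lie in $J$. The remaining colors of $I'$ contain no two disjoint tight sets, so $B$ is saturated by Proposition~\ref{prop:disjoint}. Its copies form a tight subset of $J$, which by minimality is $J$.
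\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:long} and~\ref{thm:distinct}]
Let a free family of $m$ cycles on $n$ vertices have $q$ critical sets. Delete one color from each. By Lemma~\ref{lem:rado}, the remaining colors have a full rainbow forest, so
\begin{equation}\label{eq:count}
m\le n-1+q.
\end{equation}
If no cycle is saturated, then $q=0$ by Theorem~\ref{thm:structure}(b). This proves Theorem~\ref{thm:distinct}.

Suppose all lengths are at least $g$. A critical set of the first kind in Theorem~\ref{thm:structure}(b) has at least $2g-2$ colors. One of the second kind has $|A|\ge2g$ colors, as a side of $A$ contains at least $g$ vertices. By Theorem~\ref{thm:structure}(a), $q\le m/(2g-2)$. Substituting in \eqref{eq:count} gives $(2g-3)m\le(2g-2)(n-1)$, which proves Theorem~\ref{thm:long}. Sharpness was shown in the introduction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extremal}]
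A critical set of size $2g-2$ consists of two saturated $g$-cycles on $2g-2$ vertices, so these cycles share exactly two vertices. They share no edge, or they would be rainbow. An arc of one and an arc of the other between the common vertices form a rainbow cycle, which must be odd. So the set is a $g$-twin.

Let $m_0$ colors lie in no critical set. Summing over the critical sets $I$ and using \eqref{eq:count},
\[
m_0+\sum_I\bigl(|I|-(2g-2)\bigr)=m-(2g-2)q\le m-(2g-2)(m-n+1)=(2g-3)\delta.
\]
Whenever $|I|\ge2g-1$, we have $|I|\le(2g-1)\bigl(|I|-(2g-2)\bigr)$. This gives the first assertion.

If $\delta=0$, then the family is partitioned into $q$ twins, and $m-q=n-1$. The forest used for \eqref{eq:count} is then a spanning tree, and its edges are partitioned into spanning trees of the twins. Order these subtrees so that each initial union is connected. Each subtree after the first then meets the union of its predecessors in exactly one vertex, as required.
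\end{proof}

\section{Concluding remarks}

For even $g\ge4$, let $m(n,g)$ be the largest size of a free family on $n$ vertices whose cycles have length at least $g$. Theorem~\ref{thm:long} gives
\[
m(n,g)=n-1+\left\lfloor\frac{n-1}{2g-3}\right\rfloor
\]
for all $n\ge g$, except possibly for odd $n$ with $g<n<2g-3$. In that range, Theorem~\ref{thm:long} and a saturated $(n-1)$-cycle show that $m(n,g)\in\{n-2,n-1\}$. We expect the answer there to be $n-2$, but have not proved it.

Theorem~\ref{thm:structure} also gives a bound adapted to the individual family. Suppose a free family, with all lengths at least $g$, has $s$ different saturated cycles of length less than $2g$ and $s'$ of length at least $2g$. Each critical set contains two of the former or one of the latter, so \eqref{eq:count} yields
\[
m\le n-1+\lfloor s/2\rfloor+s'.
\]
It would be interesting to find a recursive construction of all free critical families, in the spirit of the characterizations in \cite{ABHJ}.

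\end{document}
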